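\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ax}{\mathbf{Ax}}
\newcommand{\lama}{\lambda_{\mathbf{Ax}}}
\newcommand{\p}{\parallel}
\newcommand{\pp}[2]{{}_{#1}(#2)}
\newcommand{\efq}{\mathsf{efq}}
\newcommand{\termt}{\mathrm{tt}}
\newcommand{\y}{\boldsymbol{y}}

\title{Disjunctive Axioms and Concurrent $\lambda$-Calculi:\\ a Short Proof of Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aschieri, Ciabattoni and Genco associated typed concurrent $\lambda$-calculi with infinitely many intermediate logics and proved that all their terms have normal forms. We give a short proof of this theorem, with disjunction and code mobility included. It rests on one invariant: a bound on the weight of messages and of eliminated subterms, where each active channel is charged in advance for what it may deliver. Every reduction other than activation preserves the bound, and every round of activations lowers it. The only result assumed is the normalization of the simply typed $\lambda$-calculus.
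\end{abstract}

\section{Introduction}

Under the Curry--Howard correspondence \cite{Howard}, a natural deduction is a program, and to normalize the deduction is to run the program. Each new axiom thus raises two questions: which programming construct it types, and whether programs can still be run to completion. This paper concerns the second question, for axioms that type message passing.

\subsection*{Disjunctive Tautologies and Concurrency}

Avron \cite{Avron} proposed that intermediate logics with hypersequent calculi should yield concurrent $\lambda$-calculi. Danos and Krivine \cite{DK} read disjunctive tautologies as synchronization schemes. Aschieri, Ciabattoni and Genco turned these ideas into Curry--Howard correspondences for G\"odel logic \cite{ACG17}, for classical logic \cite{ACG18b} and, in \cite{ACG}, for a whole class of disjunctive axioms. The resulting calculi $\lama$ are our subject. Their processes communicate over private channels. A channel becomes \emph{active} when it is applied to a value, and it then transmits all its messages. A message may have locally bound variables, in which case a new channel is created to forward their future instances.

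The main theorem of \cite{ACG} says that every $\lama$-term reduces to a normal form. The difficulty is that communication creates $\beta$-redexes, $\beta$-reduction creates values that activate more channels, and a new channel may have a larger type than the one that created it. The shortcuts available for related calculi do not apply. In \cite{ACG17,ACG18b} communication is triggered by types instead of values, and the strongly normalizing calculus of \cite{ACG20b} has neither nested channel binders nor code mobility.

The proof in \cite{ACG} takes twelve lemmas and propositions. It assigns complexities to redexes, sorts the redexes into two groups, and traces the redexes that each kind of step can create. It also interleaves communication with projections and case permutations, in order to show that communication activates no further channel. The calculi are studied further in \cite{ACG20a,Genco}. We know of no shorter proof; our detailed comparisons are with the text of \cite{ACG}.

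\subsection*{Normalization by an Invariant}

We never ask which redexes a step creates. Instead we fix a number $k$ and give each term a \emph{weight}, charging an active channel up to $k$ before it has delivered anything. A delivery then cannot increase the weight, and neither can an intuitionistic contraction. Since weights are computed by minima and maxima, one replacement lemma handles all contexts and all substitutions. It follows that a simple bound on weights survives every step except activation, in whatever order the steps are taken. Inspecting intuitionistic normal forms shows that a round of activations lowers the bound from $k$ to $k-1$.

From \cite{ACG} we take the reduction to parallel form, the cycle of three phases, the order in which active sessions are treated, and the idea of measuring a pair by its components. Our weight is a modification of their value complexity. Descent on the size of cut formulas is the classical method \cite{Prawitz65}. What is new is the advance charge, and the invariant it makes possible.

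Sec.~\ref{sec:calc} defines the calculi, and lists four points where the rules printed in \cite{ACG} need to be completed. Sec.~\ref{sec:norm} proves the theorem. No result of \cite{ACG} is assumed.

\section{Disjunctive Axioms and the $\lama$ Calculi}\label{sec:calc}

Formulas are built from atoms, $\top$ and $\bot$ by $\to,\wedge,\vee$. The \textbf{size} $|A|\geq 1$ of a formula is its number of symbols. Let $\ax$ be a finite set of axiom schemata
\[(A_1\to B_1)\vee\dots\vee(A_m\to B_m),\]
where each $A_i$ is a propositional variable or $\top$, each $B_i$ is a propositional variable or $\bot$, and no variable is the antecedent of two disjuncts. If $B_i=A_j$, we call $j$ the \textbf{sender} of $i$. Conjunctive antecedents are treated in Remark~\ref{rem:conj}.

Terms $u,v$ and eliminations $\xi$ are given by
\begin{align*}
u,v &::= x \mid \termt \mid \lambda x\,u \mid \langle u,v\rangle \mid \iota_i(u) \mid u\,\xi \mid a\,u \mid \pp{a}{u_1\p\dots\p u_m} \mid u_1\p\dots\p u_m,\\
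\xi &::= v \mid \pi_i \mid [x_0.v_0,\,x_1.v_1] \mid \efq_P .
\end{align*}
The intuitionistic constructs are typed as usual, with $\termt:\top$, and $u\,\efq_P:P$ for $u:\bot$ and atomic $P\neq\bot$. A \textbf{channel} $a$ is not a term by itself, so $a\,u$ is not of the form $u\,\xi$. The remaining typing rules are these.
\begin{itemize}
\item If $u:F$, then $a^{F\to G}u:G$.
\item Let $(F_1\to G_1)\vee\dots\vee(F_m\to G_m)$ be an instance of an axiom. If $u_1,\dots,u_m:A$ and $a$ occurs free in $u_i$ only with type $F_i\to G_i$, then the \textbf{session} $\pp{a}{u_1\p\dots\p u_m}$ has type $A$. It binds $a$.
\item If $u_1,\dots,u_m:A$, then the \textbf{contraction} $u_1\p\dots\p u_m$ has type $A$.
\end{itemize}
All terms are assumed typed. Channels are partitioned into \textbf{active} and \textbf{inactive} ones, and a session is active when its channel is. Bound names are renamed to avoid clashes, respecting this partition.

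\begin{definition}[Parallel Form]
Sessions and contractions are called \textbf{nodes}. A term without nodes is \textbf{simply typed}; it may contain channels. A \textbf{parallel form} is a term built by nodes alone from simply typed terms, which are its \textbf{processes}.
\end{definition}

\begin{definition}[Value]
A \textbf{value} is a term of one of the forms
\[\lambda x\,u,\qquad \iota_i(u),\qquad u\,[x_0.v_0,x_1.v_1],\qquad u\,\efq_P,\qquad a\,u\,\xi_1\dots\xi_n\quad(a\text{ active},\ n\geq0),\]
or a pair with at least one value among its two components.
\end{definition}

For a list $\y$ of variables, $\langle\y\rangle$ is their tuple, which is $\termt$ if the list is empty. The term $u^{v/\y}$ is obtained from $u$ by simultaneously substituting for each variable of $\y$ the corresponding projection of $v$.

\subsection{Reduction rules of $\lama$}

The relation $\mapsto$ is the closure under contexts of the rules below. A term is \textbf{normal} if no rule applies to it.

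\medskip\noindent\textbf{Intuitionistic reductions.}
\begin{gather*}
(\lambda x\,u)\,v\mapsto u[v/x],\qquad
\langle u_0,u_1\rangle\,\pi_i\mapsto u_i,\qquad
\iota_i(v)\,[x_0.u_0,x_1.u_1]\mapsto u_i[v/x_i],\\
u\,[x_0.v_0,x_1.v_1]\,\xi\mapsto u\,[x_0.v_0\xi,\,x_1.v_1\xi].
\end{gather*}

\noindent\textbf{Permutations.} Here $\pp{b}{v_1\p\dots\p v_n}$ is any node, the subscript being blank for a contraction. Let $\mathcal F$ be one term constructor other than a node, with a hole in place of an immediate subterm. The \emph{constructor permutation} is
\[\mathcal F[\pp{b}{v_1\p\dots\p v_n}]\mapsto\pp{b}{\mathcal F[v_1]\p\dots\p\mathcal F[v_n]}.\]
If $a$ is active and no component of its session contains an active session, the \emph{session permutation} is
\[\pp{a}{u_1\p\dots\p\pp{b}{v_1\p\dots\p v_n}\p\dots\p u_m}\mapsto\pp{b}{s_1\p\dots\p s_n},\]
where $s_l=\pp{a}{u_1\p\dots\p v_l\p\dots\p u_m}$.

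\medskip\noindent\textbf{Activation.} If $a$ is inactive and is applied to a value somewhere in its session, then $a$ is renamed, throughout that session, to a fresh active channel.

\medskip\noindent\textbf{Cross reductions.} There are three. The \emph{simplification} is
\[\pp{a}{u_1\p\dots\p u_m}\mapsto u_{j_1}\p\dots\p u_{j_n}\qquad(j_1<\dots<j_n,\ n\geq1),\]
provided $a$ does not occur in $u_{j_1},\dots,u_{j_n}$.

The other two require $a$ to be active. We write $\mathcal C_i[a\,t_i]$ for the $i$th component of the session when it is simply typed and the displayed occurrence of $a$ is its rightmost one. In particular $a$ does not occur in $t_i$. Given two such components, the \emph{basic cross reduction} replaces $a\,t_i$ by $t_j$, provided $t_j$ is closed and has the type of $a\,t_i$. The \emph{full cross reduction} is
\[\pp{a}{\mathcal C_1[a\,t_1]\p\dots\p\mathcal C_m[a\,t_m]}\mapsto\pp{b}{s_1\p\dots\p s_m},\]
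where $b$ is fresh and inactive, and $s_i$ is the left-hand side with the displayed $a\,t_i$ replaced by
\[r_i=\begin{cases}
t_j^{\,b\langle\y_i\rangle/\y_j}&\text{if $j$ is the sender of $i$},\\[2pt]
b\langle\y_i\rangle&\text{if $i$ has no sender}.
\end{cases}\]
The list $\y_i$ consists of the free variables of $t_i$ that are bound in $\mathcal C_i$; it is taken to be empty if $A_i=\top$.

\begin{remark}[Reading of the rules]
These are the rules of \cite[Fig.~2]{ACG}, with the following points made explicit.
\begin{enumerate}
\item The session permutation requires $a$ to be active. The proof in \cite{ACG} uses it only then, and treats nested inactive sessions as normal. An analogous side condition is printed in \cite{ACG18b}.
\item Permutations are available for case branches and for contractions. The figure omits these, but without them some terms have no parallel form. Those for contractions are printed in \cite{ACG18b}.
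\item The tuples in the definition of value may be bracketed in any way. The proofs in \cite{ACG} assume this when they split a message into components that are not pairs.
\item In the full cross reduction, $b$ is inactive, as in the proof in \cite{ACG}. The clause printed for $B_i=\bot$ serves every $i$ without a sender, and $\y_i$ is empty when $A_i=\top$. Thus the reduct is always defined and typed by the same axiom.
\end{enumerate}
\end{remark}

\begin{theorem}[Subject Reduction]\label{thm:sr}
If $t:A$ and $t\mapsto t'$, then $t':A$, and every free variable or channel of $t'$ is free in $t$.
\end{theorem}
\begin{proof}
This is standard for the intuitionistic rules and immediate for the others, except the full cross reduction. There, let $Y_i$ be the type of $\langle\y_i\rangle$. Modify the axiom instance that types $a$ by assigning $Y_j$ to each variable $A_j$, and type $b$ by the new instance. In $s_i$, the channel $b$ has type $Y_i\to Y_j$ if $j$ is the sender of $i$, and $Y_i\to G_i$ if there is no sender. In the first case $F_j=G_i$, so in both cases $r_i:G_i$. Finally, $a$ does not occur in $r_i$, the variables $\y_j$ have been substituted away, and the variables $\y_i$ are bound by $\mathcal C_i$.
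\end{proof}

\section{The Normalization Theorem}\label{sec:norm}

We use one classical result, which is also needed for the intuitionistic phase in \cite{ACG}. It is the normalization of intuitionistic natural deduction with permutative conversions \cite{Prawitz65,Prawitz71,deGroote}; a statement covering exactly our term syntax is in \cite{Wojdyga}. For its purposes, channels and $\termt$ count as free variables.

\begin{theorem}[Intuitionistic Normalization]\label{thm:nj}
Every simply typed term reduces, by intuitionistic reductions, to a term with no intuitionistic redex.
\end{theorem}

\begin{definition}[Reduction Strategy]\label{def:strategy}
Reduce the term to a parallel form, and then repeat the following \textbf{round}.
\begin{enumerate}
\item \emph{Communication phase}. Remove all active sessions by permutations and cross reductions.
\item \emph{Intuitionistic phase}. Remove all intuitionistic redexes from the processes.
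\item \emph{Activation phase}. Apply activations until none is possible.
\end{enumerate}
When phase 3 finds nothing to activate, apply simplifications until none is possible, and stop.
\end{definition}

We first show that the initial step and the communication phase can be carried out. This needs only counting.

\begin{proposition}[Parallel Form]\label{prop:par}
Every term reduces to a parallel form.
\end{proposition}
\begin{proof}
By structural induction we may assume that the immediate subterms are parallel forms. For such terms we argue by induction on the number of nodes. If the term is a node or has no nodes, we are done. Otherwise it is $\mathcal F[\pp{b}{v_1\p\dots\p v_n}]$, which reduces to $\pp{b}{\mathcal F[v_1]\p\dots\p\mathcal F[v_n]}$. Each $\mathcal F[v_l]$ has fewer nodes, and its immediate subterms are parallel forms.
\end{proof}

\begin{lemma}[Exhaust!]\label{lem:exhaust}
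Every parallel form reduces, by permutations and cross reductions, to a parallel form with no active session.
\end{lemma}
\begin{proof}
By structural induction it suffices to treat $\pp{a}{u_1\p\dots\p u_m}$, where $a$ is active and the $u_i$ contain no active session. We use lexicographic induction on the pair $(n,o)$, where $n$ counts the nodes and $o$ the occurrences of $a$ in $u_1,\dots,u_m$.
\begin{itemize}
\item If $n>0$, some $u_i$ is a node. Apply the session permutation. Each $s_l$ has smaller $n$.
\item If $n=0$ and $a$ is missing from some $u_i$, simplify to $u_i$, and we are done.
\item Otherwise apply the full cross reduction. Each $s_i$ has $n=0$ and smaller $o$, because $a$ does not occur in $r_i$.
\end{itemize}
In the first and third cases the outer node of the reduct is not an active session, and the induction hypothesis applies to each of its components.
\end{proof}

It remains to bound the number of rounds. Channels that are free in the initial term never communicate. We keep their names apart from all bound names, and call \textbf{message} the argument of any other channel. By Theorem~\ref{thm:sr}, the channel of a message is always bound in the term being reduced.

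\begin{definition}[Weight]\label{def:weight}
Let $k\geq1$. The \textbf{weight} of a simply typed term $s:A$ is $w_k(s)=\min(|A|,n)$, where
\[n=\begin{cases}
0&\text{if $s$ is a variable, $\termt$, or $a\,u$ with $a$ inactive},\\
k&\text{if $s=a\,u$ with $a$ active},\\
\max(w_k(u),w_k(v))&\text{if $s=\langle u,v\rangle$},\\
w_k(u)&\text{if $s=u\,v$ or $s=u\,\pi_i$},\\
|A|&\text{if $s$ is $\lambda x\,u$, $\ \iota_i(u)$, $\ u\,[x_0.v_0,x_1.v_1]$ or $u\,\efq_P$}.
\end{cases}\]
We write $w$ for $w_k$ when $k$ is fixed.
\end{definition}

The second clause is the advance charge. The first clause explains why the types of new channels do not matter: a tuple of variables has weight $0$, however large its type.

\begin{definition}[Bounded Terms]\label{def:bounded}
A simply typed term or a parallel form is \textbf{$k$-bounded} if
\begin{itemize}
\item[(B1)] $w_k(u)\leq k$ for every subterm $u\,\xi$;
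\item[(B2)] $w_k(u)\leq k$ for every message $u$ of an active channel;
\item[(B3)] $w_k(u)\leq k-1$ for every message $u$ of an inactive channel.
\end{itemize}
\end{definition}

\begin{lemma}[Swap!]\label{lem:swap}
Let $s$ be simply typed. Obtain $s'$ by replacing some disjoint subterms $r$ of $s$ by simply typed terms $r'$ of the same type with $w(r')\leq\max(w(r),k-1)$. Then $w(s')\leq\max(w(s),k-1)$. If $s$ and all the $r'$ are $k$-bounded, so is $s'$.
\end{lemma}
\begin{proof}
The first claim follows by induction on $s$. Indeed, $w(s)$ is computed by $\min$ and $\max$ from the weights of the immediate subterms and from numbers that the replacement does not change, and both operations preserve the relation $p'\leq\max(p,k-1)$.

For the second claim, a subterm $u'\xi'$ or $a\,u'$ of $s'$ either lies within some $r'$, or comes from a subterm $u\,\xi$ or $a\,u$ of $s$. In the latter case $w(u')\leq\max(w(u),k-1)$ by the first claim. So $u'$ obeys the same bound, $k$ or $k-1$, as $u$.
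\end{proof}

Taking the subterms $r$ to be variables, we obtain:
\begin{itemize}
\item[$(*)$] Substituting $k$-bounded terms of weight less than $k$ into a $k$-bounded simply typed term $u$ gives a $k$-bounded term of weight at most $\max(w(u),k-1)$.
\end{itemize}

\begin{lemma}[Preserve!]\label{lem:preserve}
If $t$ is a $k$-bounded parallel form and $t\mapsto t'$ by any rule other than activation, then $t'$ is a $k$-bounded parallel form.
\end{lemma}
\begin{proof}
Constructor permutations do not apply to $t$. Session permutations and simplifications only copy or erase processes. The other rules, besides copying processes, replace a subterm $r:C$ of a process by a simply typed $r':C$. By Lemma~\ref{lem:swap} it suffices to show that $r'$ is $k$-bounded and $w(r')\leq w(r)$. Recall that $w(r')\leq|C|$ always holds.
\begin{itemize}
\item $r=(\lambda x^A u)\,v$. By (B1), $|A\to C|\leq k$. Hence $w(v)\leq|A|<k$, and $u[v/x]$ is $k$-bounded by $(*)$. Also $w(r)=|C|$.

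\item $r=\iota_i(v)\,[x_0.u_0,x_1.u_1]$. By (B1), the type of $\iota_i(v)$ has size at most $k$. Hence $w(v)<k$, and $u_i[v/x_i]$ is $k$-bounded by $(*)$. Also $w(r)=|C|$.

\item $r=\langle u_0,u_1\rangle\,\pi_i$. The subterm $u_i$ is $k$-bounded, and $w(u_i)\leq w(r)$ by Definition~\ref{def:weight}.

\item $r=u\,[x_0.v_0,x_1.v_1]\,\xi$, with $v_0,v_1:B$. By (B1), $|B|\leq k$. Hence $w(v_0),w(v_1)\leq k$, and these are the only new requirements in $r'$. Also $w(r)=|C|$: by definition if $\xi$ is a case or an $\efq$, and because $|C|<|B|$ otherwise.

\item $r=a\,t_i$ in a basic or full cross reduction. As $a$ is active, $w(r)=\min(|C|,k)$, so it suffices that $r'$ be $k$-bounded with $w(r')\leq k$. By (B2) the message $t_j$ has both properties, which settles the basic reduction. In the full one, $b$ is inactive and $w(\langle\y_i\rangle)=0$. So $b\langle\y_i\rangle$ and its projections are $k$-bounded and have weight $0$. Now $r_i$ is either such a term, or arises by substituting such terms into $t_j$, and then $(*)$ applies.\qedhere
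\end{itemize}
\end{proof}

Activation is the step at which the bound drops.

\begin{lemma}[Descend!]\label{lem:descend}
Let $t$ be a $k$-bounded parallel form with no active session and no intuitionistic redex, to which some activation applies. Then $k\geq2$, and the activation phase turns $t$ into a $(k-1)$-bounded parallel form.
\end{lemma}
\begin{proof}
Each activation removes one inactive session, so the phase ends, in a parallel form $t'$. This differs from $t$ only in the names of channels, so it has no intuitionistic redex either.

Call a term \emph{neutral} if it is a variable or a channel application, its \emph{head}, followed by zero or more arguments and projections. In any subterm $u\,\xi$ of $t$ or $t'$, the term $u$ is neutral. This follows by induction on $u$: typing prevents $u$ from being $\termt$ or an $\efq$, and an abstraction, pair, injection or case would make $u\,\xi$ a redex. Hence every simply typed subterm $s$ of $t$ or $t'$ is built by pairing from one or more \emph{pieces} of the following kinds, where $A$ is the type of the piece and $l\geq1$ is arbitrary:
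\begin{center}
\begin{tabular}{llcc}
&piece&value?&$w_l$\\\hline
(a)&abstraction, injection, case or $\efq$&yes&$|A|$\\
(b)&neutral, headed by an active channel&yes&$\min(|A|,l)$\\
(c)&any other neutral term, or $\termt$&no&$0$
\end{tabular}
\end{center}
The weight of $s$ is the greatest weight of its pieces. So $s$ is a value if and only if $w_l(s)>0$.

Some message of an inactive channel in $t$ is a value, so (B3) gives $k\geq2$. We check the three conditions for $t'$ and $k-1$.
\begin{itemize}
\item[(B1)] In a subterm $u\,\xi$ the term $u$ is neutral, so $w_{k-1}(u)\leq k-1$.
\item[(B2)] Every message of $t'$ comes from a message of $t$, whose channel was inactive. By (B3) for $t$, its pieces of kind (a) have types of size at most $k-1$. Its other pieces have $w_{k-1}\leq k-1$ by the table.
\item[(B3)] No activation applies to $t'$. So a message $u$ of an inactive channel is not a value, and $w_{k-1}(u)=0\leq k-2$.\qedhere
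\end{itemize}
\end{proof}

\begin{theorem}[Normalization]\label{thm:main}
Every $\lama$-term $t:A$ reduces to a normal parallel form $t':A$.
\end{theorem}
\begin{proof}
Types are preserved by Theorem~\ref{thm:sr}. By Proposition~\ref{prop:par} we may assume that $t$ is a parallel form. It is $k$-bounded for any $k$ greater than the sizes of the types of its subterms. We show, by induction on $k$, that the strategy normalizes every $k$-bounded parallel form.

By Lemma~\ref{lem:exhaust} and Theorem~\ref{thm:nj}, the first two phases lead to a parallel form $u$ with no active session and no intuitionistic redex. By Lemma~\ref{lem:preserve}, $u$ is $k$-bounded. If an activation applies to $u$, then by Lemma~\ref{lem:descend} we have $k\geq2$ and the third phase leads to a $(k-1)$-bounded parallel form. The induction hypothesis applies to it.

Otherwise, simplify $u$ as long as possible. Each step shortens the term, and creates no active session, intuitionistic redex or activation redex. The resulting parallel form is normal: constructor permutations do not apply to parallel forms, and the only rules not yet excluded require an active session.
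\end{proof}

\begin{remark}[Conjunctive antecedents]\label{rem:conj}
It is remarked in \cite{ACG}, without displaying the rules, that normalization extends to axioms whose antecedents are conjunctions of variables, all distinct. Our proof covers this case too. Let $e_i$ be the tuple with one copy of $\langle\y_i\rangle$ for each variable of $A_i$. If $B_i$ is the conjunct of $A_j$ selected by the projections $\rho$, put $r_i=(t_j\,\rho)^{\,b\,e_i/\y_j}$. If $B_i$ occurs in no antecedent, put $r_i=b\,e_i$. The channel $b$ is typed by assigning $Y_j$ to every variable of $A_j$. As before, $a$ does not occur in $r_i$, and only the last case of Lemma~\ref{lem:preserve} has to be rechecked. It goes through because $w(e_i)=0$, and because $t_j\,\rho$ is $k$-bounded of weight at most $k$ whenever $t_j$ is.
\end{remark}

\end{document}
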